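\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hl}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ek}{E_{\kappa}}
\newcommand{\cl}[1]{\overline{#1}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{Barriers in the Space of Exponential Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; Secondary 30D05}

\begin{abstract}
We give a short proof of the theorems of Rempe and Schleicher that the
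bifurcation locus of the family $z\mapsto\exp(z)+\kappa$ is connected and that
each hyperbolic component has a single Jordan arc as its boundary in $\C$. Both
follow from a uniform version of their Squeezing Lemma, which we prove using
Koebe's theorems, the residue theorem and the two-dimensional intermediate value
theorem. Neither dynamic rays nor the combinatorics of parameter space are
needed. The uniform version also shows that every non-hyperbolic stable
component is bounded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The exponential maps $\Ek(z)=\exp(z)+\kappa$ play the same role among
transcendental entire functions as the quadratic family does among polynomials.
They have a single singular value, namely $\kappa$, and bifurcations are governed
by its orbit
\[ z_n=z_n(\kappa):=\Ek^n(\kappa)\qquad(n\geq0). \]
The \emph{bifurcation locus} $\B$ is the set of parameters near which the entire
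functions $z_n$ fail to form a normal family. The components of $\C\setminus\B$
are the \emph{stable components}. Such a component is \emph{hyperbolic} if each
of its parameters has an attracting cycle, and \emph{non-hyperbolic} otherwise.

Douady and Hubbard \cite{DH} showed that the Mandelbrot set is connected. The
purpose of this article is to give a simple proof of the exponential counterpart,
which is due to Rempe and Schleicher \cite[Theorem 1.1]{RS1}.

\begin{thm}[Connectivity of the Bifurcation Locus]\label{thm:connected}
The set $\B$ is connected in $\C$.
\end{thm}

The difficulty is that a stable component might cut the plane in two by running
out to $\infty$ in more than one way. For a hyperbolic component $W$, the
multiplier $\mu$ of the attracting cycle is a universal covering of the punctured
disk. Hence $\mu=\exp\circ\,\Phi_W$ for a conformal isomorphism $\Phi_W$ from $W$
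onto the left half plane $\Hl$. The next theorem \cite[Theorem 1.2]{RS1} shows
that $W$ cannot cut the plane.

\begin{thm}[Hyperbolic Components are Jordan Domains]\label{thm:boundary}
For every hyperbolic component $W$, the map $\Phi_W$ extends to a homeomorphism
$\cl W\to\cl\Hl$ of the closures in the Riemann sphere, and this extension fixes
$\infty$. Thus $\partial W\cap\C$ is a Jordan arc with both ends at $\infty$.
\end{thm}

In \cite{RS1}, both results are derived from the following statement
\cite[Theorem 1.3]{RS1}, which we also reprove.

\begin{thm}[Squeezing Lemma]\label{thm:squeezing}
Let $\gamma:[0,\infty)\to\C$ be a curve of parameters without indifferent cycles,
with $|\gamma(t)|\to\infty$. Then either the singular orbit of $E_{\gamma(t)}$
tends to $\infty$ for all large $t$, or $\gamma$ is contained in a hyperbolic
component $W$ and $\Phi_W(\gamma(t))\to\infty$.
\end{thm}

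It follows that $\infty$ is not accessible from a non-hyperbolic component
\cite[Corollary 1.4]{RS1}. Rempe and Schleicher suggested that such components
should even be bounded. Our argument confirms this; we are not aware of an
earlier proof.

\begin{thm}[Non-Hyperbolic Components are Bounded]\label{thm:bounded}
Every non-hyperbolic stable component $U$ is bounded, and $\C\setminus U$ is
connected.
\end{thm}

All four theorems are consequences of one estimate. By the \emph{barycenter} of a
cycle we mean the arithmetic mean of its points.

\begin{thm}[Uniform Squeezing Lemma]\label{thm:uniform}
There is an absolute constant $C$ with the following property. Let $X\subset\C$
be path-connected, let $\kappa_0\in X$ and let $M\geq0$. Suppose that every
nonrepelling cycle of every map $\Ek$ with $\kappa\in X$ has a barycenter of
modulus at most $M$. Then every $\kappa\in X$ with
$|\kappa|\geq C(1+M+|\kappa_0|)$ satisfies
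\[ \re z_n(\kappa)\geq 2^{n-1}|\kappa|\qquad\text{for all }n\geq0. \]
\end{thm}

The idea of the proof is as follows. If $\kappa$ is large, then its orbit grows
rapidly for as long as it stays in a sector around $\R^+$, and a visit to a
sector around $\R^-$ creates an attracting cycle. So it suffices to bound
$\im z_n$ on $X$. Consider the first $n$ for which $\im z_n$ becomes very large.
Near $z_n$, the return map $\Ek^{n+1}$ then resembles a map
$w\mapsto\lambda e^w$, and as $\im z_n$ increases, $\lambda$ winds around the
origin. But $\lambda e^w$ has a nonrepelling cycle of period one or two for every
$\lambda<0$. We show that this \emph{barrier} survives the perturbation, all the
way from $0$ to $\infty$, so that $X$ would have to cross it.

\subsection*{Historical remarks}
Theorem \ref{thm:boundary} was conjectured by Baker and Rippon \cite{BR} and by
Eremenko and Lyubich \cite{EL1}. It was first proved by Schleicher \cite{S1};
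see the outline in \cite{S3}. The proof of Theorems
\ref{thm:connected}--\ref{thm:squeezing} in \cite{RS1}, surveyed in \cite{RS3},
assigns an external address to the curve $\gamma$ and treats three types of
addresses separately. It rests on the classification of escaping points
\cite{SZ}, the classification of hyperbolic components \cite{S2}, and the theory
of wakes, kneading sequences and internal addresses \cite{RS2}. We use none of
this.

Several of our ideas do come from these works. Blocking a curve by a path which
passes from a hyperbolic component into a bifurcating one is the central device
of \cite[Sections 6 and 7]{RS1}, where period doublings are used in particular.
What is new here is the direct construction of such barriers, with constants
independent of the period. Lemma \ref{lem:growth} is a version of estimates in
\cite[Section 7]{BR}, \cite[Lemma 3.4]{S2} and \cite[Section 4]{RS1}, and Section
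\ref{sec:boundary} follows the outline of \cite[Section 2]{RS1}. Comparing a
return map with an exponential map is an instance of renormalization. This was
proposed for the exponential family in \cite[Section VI.6]{S1}; see \cite{R} for
an obstruction and \cite{ABF} for a theory in the meromorphic setting. We need
only an approximation, and no conjugacy.

\subsection*{Structure of the article}
Section \ref{sec:boundary} deduces Theorems
\ref{thm:connected}--\ref{thm:bounded} from Theorem \ref{thm:uniform}. The
remaining argument is independent of that section. We estimate the singular orbit
in Section \ref{sec:growth}, construct the barriers in Section \ref{sec:barrier}
and prove Theorem \ref{thm:uniform} in Section \ref{sec:squeezing}. Section
\ref{sec:further} records a quantitative consequence.

\subsection*{Some remarks on notation}
We write $\D(a,r)$ for the open disk of radius $r$ around $a$, and $\Log$ for the
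principal branch of the logarithm. Closures and boundaries refer to the Riemann
sphere. A parameter is called \emph{attracting} or \emph{indifferent} if $\Ek$
has a cycle of that type.

\section{Boundaries of Stable Components}\label{sec:boundary}

We quote two classical facts about exponential maps; see
\cite[Theorems 5 and 12]{EL2}.
\begin{itemize}
\item The map $\Ek$ has at most one nonrepelling cycle. If this cycle is
attracting, then it attracts the singular orbit. (In particular, attracting
parameters do not belong to $\B$.)
\item On a hyperbolic component, the period of the attracting cycle is constant,
and its multiplier is a universal covering of $\D(0,1)\setminus\{0\}$.
\end{itemize}
The next two lemmas are also well known. We include the proofs for completeness.

\begin{lem}[Nonrepelling Cycles Stay Bounded]\label{lem:cycles}
Suppose that $\Ek^N(p)=p$, and let $\beta$ be the barycenter of the cycle of $p$.
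Then $(\Ek^N)'(p)=e^{N\beta}$. If the cycle is nonrepelling and $|\kappa|\leq K$,
then its points are bounded by a constant depending only on $N$ and $K$.
\end{lem}
\begin{proof}
The formula is the chain rule. Hence a nonrepelling cycle has a point with real
part at most $0$. The image of this point has modulus at most $K+1$, and reaches
every other point of the cycle in fewer than $N$ steps.
\end{proof}

\begin{lem}[Stable Components]\label{lem:stable}\leavevmode
\begin{enumerate}
\item[(a)] Given $N\geq1$ and $|\nu|=1$, there are at most countably many
$\kappa$ for which $\Ek^N$ has a fixed point of multiplier $\nu$.
\item[(b)] A stable component which contains an attracting or indifferent
parameter is hyperbolic.
\item[(c)] Every stable component is simply connected.
\end{enumerate}
\end{lem}
\begin{proof}
Consider $(\Ek^N)'(p)$ as a function on the analytic curve
$\{(\kappa,p):\Ek^N(p)=p\}$, which contains no line $\{\kappa=\text{const}\}$.
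Suppose that this function is a constant of modulus one on some irreducible
component. The projection of that component to the $\kappa$-plane is open, and
proper by Lemma \ref{lem:cycles}, hence surjective. This is impossible, because
$E_{-2}$ has an attracting fixed point and thus no indifferent cycle. We obtain
(a). By the open mapping theorem, we also see that every indifferent parameter is
a limit of attracting ones.

For (b), we may therefore assume that the stable component $U$ contains an
attracting parameter, say of period $N$. Near this parameter, $z_{kN}$ converges
as $k\to\infty$ to an attracting fixed point $p(\kappa)$ of $\Ek^N$. By Vitali's
theorem, the convergence extends to $U$, with a holomorphic limit $p$. If
$p(\kappa)$ is repelling, then $z_{kN}(\kappa)=z_{(k+1)N}(\kappa)$ for some $k$.
This holds for only countably many $\kappa$, since the two entire functions
differ at $0$. So the open set where $p(\kappa)$ is repelling is empty, and by
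the maximum principle $p(\kappa)$ is attracting throughout $U$.

For (c), take a Jordan curve in $U$. Every subsequence of $(z_n)$ has a further
subsequence which converges uniformly on the curve, to a finite function or to
$\infty$. The convergence extends to the interior of the curve by the maximum
principle, applied in the second case to $1/(z_n-\kappa)=\exp(-z_{n-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}, using Theorem \ref{thm:uniform}]
Let $N$ be the period of $W$, and let $\beta(\kappa)$ be the barycenter of the
attracting cycle. By Lemma \ref{lem:cycles}, $\Phi_W-N\beta$ is a constant in
$2\pi i\Z$. As $\kappa$ tends to a point of $\partial W\cap\C$, the attracting
cycles stay bounded, so they converge to the unique nonrepelling cycle of the
limit parameter. That cycle is indifferent, since the limit belongs to $\B$.
Hence $\Phi_W$ extends continuously to $\partial W\cap\C$, with values in $i\R$.

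For $r>0$, the set $X=\Phi_W^{-1}(\Hl\cap\D(0,r))$ is path-connected, $\beta$ is
bounded on $X$, and each parameter in $X$ has a bounded singular orbit. By
Theorem \ref{thm:uniform}, $X$ is bounded. In other words,
$\Phi_W(\kappa)\to\infty$ as $\kappa\to\infty$. So $\Phi_W$ extends to a
continuous map $\cl W\to\cl\Hl$. It is surjective by compactness, and the only
preimage of $\infty$ is $\infty$.

It remains to check injectivity over a point $\zeta\in i\R$. The fiber over
$\zeta$ is
\[ \bigcap_{r>0}\cl{\Phi_W^{-1}(\Hl\cap\D(\zeta,r))}. \]
This is a nested intersection of continua, and hence connected. By Lemma
\ref{lem:stable}(a) it is countable, so it is a single point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:squeezing}, using Theorem \ref{thm:uniform}]
If $\gamma$ contains no attracting parameter, apply Theorem \ref{thm:uniform} to
its trace, with $M=0$. Otherwise $\gamma$ meets a hyperbolic component $W$. It
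cannot leave $W$, because all finite boundary points of $W$ are indifferent.
Theorem \ref{thm:boundary} now gives $\Phi_W(\gamma(t))\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}, using Theorem \ref{thm:uniform}]
By Lemma \ref{lem:stable}(b), Theorem \ref{thm:uniform} applies to $X=U$ with
$M=0$. If $U$ is unbounded, it therefore contains a disk $\Delta$ on which
$\re z_n\geq2^{n-1}|\kappa|\geq2$ for all $n$. For $n\geq1$ we then have
$\re e^{z_n}=\re(z_{n+1}-\kappa)>0$, so $z_n(\Delta)$ lies in a horizontal strip
of height $\pi$. By the Schwarz lemma, the derivatives $z_n'$ at the center of
$\Delta$ are bounded. However, $z_0'=1$, $z_{n+1}'=e^{z_n}z_n'+1$ and
$|e^{z_n}|\geq3$, so $|z_n'|\geq2^n$. Thus $U$ is bounded. Since it is simply
connected, $\C\setminus U$ and $\partial U$ are connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connected}, using Theorem \ref{thm:uniform}]
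We now know that $\partial U\cap\C$ is nonempty and connected for every stable
component $U$. Suppose that $\B$ is the disjoint union of closed sets $B_1$ and
$B_2$. Let $\Omega_i$ be the union of $B_i$ and all stable components whose
finite boundary lies in $B_i$. Then $\Omega_1$ and $\Omega_2$ partition $\C$.
Consider a disk which is centered at a point of $B_1$ and misses $B_2$. Every
stable component which meets this disk has a boundary point in it, so the disk
lies in $\Omega_1$. Hence $\Omega_1$ is open, and likewise $\Omega_2$. So one of
them is empty.
\end{proof}

\section{Growth of the Singular Orbit}\label{sec:growth}

\begin{lem}[Growth and Attraction]\label{lem:growth}
Let $|\kappa|\geq1000$ and $n\geq0$, and suppose that $\re z_j\geq|z_j|/2$ for
$0\leq j<n$.
\begin{enumerate}
\item[(a)] We have $|z_{j+1}|\geq\frac12e^{\re z_j}\geq|z_j|^2$ for $0\leq j<n$.
\item[(b)] If $\re z_n\leq-|z_n|/10$, then $\Ek$ has an attracting cycle whose
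barycenter has real part at most $-|\kappa|/20$.
\end{enumerate}
\end{lem}
\begin{proof}
If $j<n$ and $|z_j|\geq|\kappa|$, then
$e^{\re z_j}\geq e^{|z_j|/2}\geq2|z_j|^2\geq2|\kappa|$. Since
$|z_{j+1}|\geq e^{\re z_j}-|\kappa|$, part (a) follows by induction.

Set $S:=\sum_{j<n}(|z_j|+1)$. By (a), we have $S+2\leq|z_n|/20$. So, under the
hypothesis of (b),
\[ \re z_n+1+S\leq-|z_n|/20-1. \]
A point at distance $\delta\leq1$ from $z_j$ is mapped to within
$e^{|z_j|+1}\delta$ of $z_{j+1}$. For $z\in\D(z_n,1)$, it follows inductively that
\[ |\Ek^{j+1}(z)-z_j|\leq\exp\Bigl(\re z_n+1+\sum_{l<j}(|z_l|+1)\Bigr)\leq\frac1e
   \qquad(0\leq j\leq n). \]
Hence $\Ek^{n+1}$ maps $\D(z_n,1)$ compactly into itself, and has an attracting
fixed point there. The real parts of the first $n+1$ points on its orbit add up
to at most $\re z_n+1+S\leq-|z_n|/20$. Finally, $|z_n|\geq(n+1)|\kappa|$ by (a).
\end{proof}

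\section{Barriers in Almost Exponential Families}\label{sec:barrier}

For $\rho>0$, consider the half plane
\[ H_\rho:=\{u\in\C:\re u+\im u>-\rho\}. \]
Let $\U_\rho$ be the space of univalent maps $\phi:H_\rho\to\C$ with $\phi(0)=0$,
with the topology of locally uniform convergence. For $\phi\in\U_\rho$ and
$u\in H_\rho$, set
\[ g_{\phi,u}(w):=\phi^{-1}\bigl(\phi(u)e^w\bigr), \]
on the open set where $\phi(u)e^w\in\phi(H_\rho)$. These will be our return maps.
When $\phi$ is the identity, they are given by $w\mapsto ue^w$.

\begin{prop}[Existence of Barriers]\label{prop:barrier}
There are $\rho\geq6$ and a continuous map $(\phi,x)\mapsto\sigma_\phi(x)$ from
$\U_\rho\times[0,\infty)$ to $H_\rho$ with the following properties.
\begin{enumerate}
\item[(a)] We have $\sigma_\phi(0)=0$, $\re\sigma_\phi(x)<0$ for $x>0$, and
$|\sigma_\phi(x)|\geq x$ for $x\geq2$.
\item[(b)] For $x>0$, the map $g_{\phi,\sigma_\phi(x)}$ has a nonrepelling cycle
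contained in $\{\im w>-2\}$.
\end{enumerate}
\end{prop}

The far end of the barrier comes from Koebe's theorems
\cite[Section 1.3]{P}. Let $f$ be univalent on a half plane, and let $a,b$ be
points of this half plane at distances $\delta_a,\delta_b\geq1$ from its
boundary. Let $s$ be the distance from $b$ to the mirror image of $a$; then
$s\leq|a-b|+2\min(\delta_a,\delta_b)$. The pseudo-hyperbolic distance
$r=|a-b|/s$ satisfies $1-r^2=4\delta_a\delta_b/s^2$. So the growth theorem gives
\begin{equation}\label{eqn:koebe}
 \frac{|f(b)-f(a)|}{|f'(a)|}\leq\frac{2\delta_a r}{(1-r)^2}
 \leq\frac{8\delta_a r}{(1-r^2)^2}=\frac{|a-b|\,s^3}{2\delta_a\delta_b^2}
 \leq(|a-b|+2)^4.
\end{equation}

\begin{lem}[Attracting Cycles Far to the Left]\label{lem:left}
There is an absolute constant $A\geq2$ with the following property. Suppose that
$|u|\geq A$, that $\re u\leq-|u|/2$ and that $\D(0,1)\cup\D(u,1)\subset H_\rho$.
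Then, for every $\phi\in\U_\rho$, the map $g=g_{\phi,u}$ has an attracting cycle
in $\D(0,1)\cup\D(u,1)$.
\end{lem}
\begin{proof}
Set $P:=(|u|+2)^4$ and $\varepsilon:=4Pe^{1+\re u}$. If $A$ is large enough, then
$8P\varepsilon\leq1/2$. Let $c\in\{0,u\}$. By \eqref{eqn:koebe},
$|\phi(u)|\leq P|\phi'(c)|$, so the one-quarter theorem gives
\[ \D\bigl(\phi(c),\delta|\phi(u)|\bigr)\subset\phi\bigl(\D(c,4P\delta)\bigr)
   \qquad\text{whenever }0<4P\delta\leq1. \]
Now let $w\in\D(u,1)$. Then $|e^w|<e^{1+\re u}$, and the case $c=0$ shows that
$g(w)$ is defined and $|g(w)|<\varepsilon$. Hence $|e^{g(w)}-1|<2\varepsilon$,
and the case $c=u$ shows that $g^2(w)$ is defined and
$|g^2(w)-u|<8P\varepsilon\leq1/2$. So $g^2$ has an attracting fixed point in
$\D(u,1)$.
\end{proof}

For the bounded part of the barrier, we compare with the real exponential family.

\begin{lem}[Real Cycles of Period Two]\label{lem:real}
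If $\lambda<-e$, then $G(w)=\lambda e^w$ has an attracting cycle on the real axis.
\end{lem}
\begin{proof}
Write $\lambda=-ye^y$ with $y>1$. The only real fixed point of $G$ is $-y$, and
its multiplier is $-y$. So $G^2(w)-w$ is positive just to the right of $-y$,
while it is negative at $0$. This gives a cycle $\{-a,-b\}$ with $a,b>0$ and
$a\neq b$. Its multiplier is $ab$, and $ae^{-a}=be^{-b}$. By the inequality
between the geometric and the logarithmic mean,
\[ \sqrt{ab}<\frac{a-b}{\log a-\log b}=1.\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:barrier}]
Multiplying $\phi$ by a constant does not change $g_{\phi,u}$, so we normalize
$\phi'(0)=1$. The domain of $\phi$ contains $\D(0,\rho/2)$. By Koebe's theorems,
the maps $\phi$, $\phi^{-1}$ and $\phi/\phi'$ therefore tend to the identity as
$\rho\to\infty$, uniformly on compact subsets of $\C$ and uniformly in $\phi$.
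Hence $g_{\phi,u}(w)\to ue^w$, uniformly for bounded $u$ and $w$. All limits in
this proof are uniform in $\phi$, and $\rho$ is assumed to be sufficiently large.

\smallskip
\emph{Definition of the barrier.}
A fixed point $p$ of $g_{\phi,u}$ has multiplier $\phi(p)/\phi'(p)$. For
$\mu\in\D(0,3)$, let $p(\mu)$ be the inverse branch of $\phi/\phi'$ which is close
to the identity, and set
\[ v(\mu):=\phi^{-1}\bigl(\phi(p(\mu))\,e^{-p(\mu)}\bigr). \]
Then $p(\mu)$ is a fixed point of $g_{\phi,v(\mu)}$ with multiplier exactly $\mu$.
The function $v$ is holomorphic, depends continuously on $\phi$, vanishes at $0$
and tends to $\mu e^{-\mu}$ as $\rho\to\infty$. So $v(\mu)/\mu\to e^{-\mu}$
uniformly for $|\mu|\leq2$. In particular, we may assume that $\re v(-x)<0$ for
$0<x\leq2$ and that $|v(-2)+15|<1$. With $A$ as in Lemma \ref{lem:left}, define
\[ \sigma_\phi(x):=\begin{cases}
    v(-x) & \text{if }0\leq x\leq2,\\
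    v(-2)+2-x+i\max(0,x-A) & \text{if }x\geq2.
   \end{cases} \]
For $x\geq2$, the point $u=\sigma_\phi(x)$ satisfies
\[ \re u<-12-x,\qquad -1<\im u<|\re u|,\qquad \re u+\im u>-A-15. \]
This proves (a), and shows that $\D(u,1)\subset H_\rho$ once $\rho\geq A+17$.

\smallskip
\emph{Proof of {\rm(b)}.}
For $0<x\leq1$, the fixed point $p(-x)$ is nonrepelling and close to $-x$. For
$x\geq A$, Lemma \ref{lem:left} applies. So if (b) fails for arbitrarily large
$\rho$, there are $\rho_k\to\infty$, $\phi_k\in\U_{\rho_k}$ and $x_k\in(1,A)$
such that all cycles of $g_k:=g_{\phi_k,\sigma_{\phi_k}(x_k)}$ in $\{\im w>-2\}$
are repelling. We may assume that $x_k\to x\in[1,A]$. Then $g_k$ converges locally
uniformly to $G(w)=\lambda e^w$, where $\lambda<-e$ if $x>1$ and $\lambda=-e$ if
$x=1$.

If $x>1$, the attracting cycle from Lemma \ref{lem:real} persists for large $k$,
which is a contradiction.

If $x=1$, we use the holomorphic fixed point index; compare
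\cite[Section 12]{M}. Choose a disk $D$ around the fixed point $-1$ of $G$, of
radius at most $1/2$, such that $G^2$ has no fixed point on $\partial D$. For
large $k$, both $D$ and $g_k(D)$ lie in $\{\im w>-2\}$. So the fixed points of
$g_k^2$ in $D$ are repelling, and in particular simple. Their number is bounded
by Rouch\'e's theorem. Summing over their multipliers $\nu$, we obtain
\[ \sum\frac1{1-\nu}=\frac1{2\pi i}\int_{\partial D}\frac{dw}{w-g_k^2(w)}
   \longrightarrow\frac1{2\pi i}\int_{\partial D}\frac{dw}{w-G^2(w)}\in\C. \]
Every term on the left has real part less than $1/2$, because $|\nu|>1$. But the
fixed point $p(-x_k)$ of $g_k$ tends to $-1$ and contributes the term
$1/(1-x_k^2)$, which tends to $-\infty$. This is again a contradiction.
\end{proof}

From now on, $\rho$ and $\sigma$ are fixed as in Proposition \ref{prop:barrier},
and $H:=H_\rho$.

\section{Squeezing along the Singular Orbit}\label{sec:squeezing}

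To apply Proposition \ref{prop:barrier}, we take for $\phi$ the inverse branch of
$\Ek^n$ along the singular orbit, in coordinates centered at $z_n$ and $\kappa$.
We also need to know that this branch does not twist too much.

\begin{lem}[Pulling Back along the Singular Orbit]\label{lem:pullback}
Let $n\geq0$, and suppose that the numbers $d_j:=e^{z_j}=z_{j+1}-\kappa$ satisfy
\begin{equation}\label{eqn:sector}
 \re d_j+\im d_j\geq|d_j|/2\geq2\rho\qquad(0\leq j<n).
\end{equation}
Then there are $\phi\in\U_\rho$ and a holomorphic function $\Theta:H\to\C$, both
depending continuously on $\kappa$, such that for all $u\in H$:
\begin{enumerate}
\item[(a)] $\Ek^n(\kappa+\phi(u))=z_n+u$, and
$\bigl|\im\bigl(\Ek^j(\kappa+\phi(u))-z_j\bigr)\bigr|<\pi$ for $0\leq j<n$;
\item[(b)] $\phi(u)=ue^{\Theta(u)}$ and
$|\im\Theta(u)|\leq\sum_{j<n}(|\im z_j|+\pi)$.
\end{enumerate}
\end{lem}
\begin{proof}
Set $u_n:=u$ and $u_j:=\Log(1+u_{j+1}/d_j)$ for $j=n-1,\dots,0$. To see that this
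makes sense, suppose that $u_{j+1}\in H$. By \eqref{eqn:sector}, both $d_j$ and
$d_j+u_{j+1}$ lie in the half plane $\{\re z+\im z>|d_j|/4\}$. Hence the quotient
$1+u_{j+1}/d_j$ is not in $(-\infty,0]$ and has modulus at least
$1/(4\sqrt2)>e^{-2}$. So $u_j$ is defined, with $\re u_j>-2$ and $|\im u_j|<\pi$.
As $\rho\geq6$, we have $u_j\in H$.

Each step is univalent and fixes $0$, and $\Ek(z_j+u_j)=z_{j+1}+u_{j+1}$. Thus
$\phi(u):=u_0$ belongs to $\U_\rho$ and satisfies (a). Furthermore,
\[ u_j=u_{j+1}\,e^{-z_j}I_j,\qquad\text{where}\quad
   I_j:=\int_0^1\frac{ds}{1+su_{j+1}/d_j}. \]
The integral $I_j$ is positive if $u_{j+1}/d_j$ is real, and nonreal otherwise.
So we obtain (b) with $\Theta:=\sum_{j<n}(\Log I_j-z_j)$.
\end{proof}

Now let $X$, $\kappa_0$ and $M$ be as in Theorem \ref{thm:uniform}, and define
\[ R:=\max(1000,\,4\rho,\,21M,\,4|\kappa_0|),\qquad Y_0:=R,\qquad
   Y_{j+1}:=e^{4Y_j}. \]
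We make two observations. First, Lemma \ref{lem:growth}(b) and the hypothesis on
$X$ show that, for $\kappa\in X$ with $|\kappa|\geq R$ and any $m\geq0$,
\begin{equation}\label{eqn:notleft}
 \re z_j\geq|z_j|/2\ \text{ for all }j<m\quad\Longrightarrow\quad
 \re z_m>-|z_m|/10.
\end{equation}
Second, since $e^{3Y_j}+3Y_j\leq Y_{j+1}/4$, induction shows that, for every
$\kappa\in\C$,
\begin{equation}\label{eqn:low}
 \max(|\kappa|,|z_m|)\leq3Y_m\quad\Longrightarrow\quad
 |z_j|\leq Y_j/4\ \text{ for all }j>m.
\end{equation}
In particular, $|z_j(\kappa_0)|\leq Y_j/4$ for all $j\geq0$.

\begin{prop}[Bound on Imaginary Parts]\label{prop:imaginary}
We have $|\im z_n(\kappa)|\leq Y_n$ for all $\kappa\in X$ and all $n\geq0$.
\end{prop}
\begin{proof}
Otherwise, let $n$ be minimal such that the bound fails somewhere on $X$.
Replacing $X$ by its complex conjugate if necessary, we may assume that
$\im z_n>Y_n$ at some point of $X$. Join $\kappa_0$ to this point within $X$. A
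terminal piece $\kappa(t)$, $t\in[0,1]$, of this path satisfies
\[ \im z_n(\kappa(0))=Y_n/2,\qquad \im z_n(\kappa(t))\geq Y_n/2,\qquad
   \im z_n(\kappa(1))>Y_n. \]

\emph{Step 1: the inverse branch exists along the path.}
We claim that each $\kappa=\kappa(t)$ satisfies \eqref{eqn:sector}. There is
nothing to prove if $n=0$, so let $n\geq1$. By \eqref{eqn:low},
$\max(|\kappa|,|z_j|)>3Y_j$ for all $j<n$; in particular $|\kappa|>3R$.

Let $j<n$, and suppose that $\re z_l\geq|z_l|/2$ for all $l<j$. Then
$|z_j|\geq|\kappa|$ by Lemma \ref{lem:growth}(a). Hence
$|z_j|>3Y_j\geq3|\im z_j|$, by the minimality of $n$. Together with
\eqref{eqn:notleft}, this gives $\re z_j\geq\frac{\sqrt8}{3}|z_j|$. By induction,
these inequalities hold for all $j<n$. One more application of
\eqref{eqn:notleft} yields $\re z_n>-|z_n|/10$. Since $\im z_n>0$, we conclude
that
\[ \re z_j+\im z_j\geq0.6\,|z_j|\qquad(1\leq j\leq n). \]
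For these $j$, Lemma \ref{lem:growth}(a) also gives $|z_j|\geq1000|\kappa|$. So
the numbers $d_{j-1}=z_j-\kappa$ satisfy \eqref{eqn:sector}.

\smallskip
\emph{Step 2: the path crosses the barrier.}
Let $\phi_t$ and $\Theta_t$ be the maps from Lemma \ref{lem:pullback} for the
parameter $\kappa(t)$, and write $\sigma_t:=\sigma_{\phi_t}$. The function
\[ L(t,x):=i\pi+\Log(-\sigma_t(x))+\Theta_t(\sigma_t(x)) \]
is a continuous logarithm of $\phi_t(\sigma_t(x))$ on $[0,1]\times(0,\infty)$.
Its imaginary part satisfies
\[ |\im L|\leq Q:=2\pi+\sum_{j<n}(Y_j+\pi)\leq Y_n/4-\pi. \]
As $x\to0$, we have $\re L\to-\infty$, uniformly in $t$. As $x\to\infty$, the
points
\[ E_{\kappa(t)}^n\bigl(\kappa(t)+\phi_t(\sigma_t(x))\bigr)
   =z_n(\kappa(t))+\sigma_t(x) \]
tend to $\infty$ uniformly in $t$, and hence $\re L\to+\infty$ uniformly in $t$.

Choose $k\in\Z$ with $|2\pi k-3Y_n/4|\leq\pi$, and consider
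\[ F(t,x):=z_n(\kappa(t))-2\pi ik-L(t,x) \]
on a rectangle $[0,1]\times[x_0,x_1]$, where $x_0>0$ is small and $x_1$ is large.
We have $\im F\leq0$ on the side $t=0$ and $\im F\geq0$ on the side $t=1$. We
also have $\re F>0$ on the side $x=x_0$ and $\re F<0$ on the side $x=x_1$. By the
Poincar\'e--Miranda theorem \cite{Mi}, a continuous function with these signs on
the sides of a rectangle has a zero $(t,x)$. For $\kappa=\kappa(t)$,
$\phi=\phi_t$ and $u=\sigma_t(x)$, this means that
\[ e^{z_n}=\phi(u). \]

\emph{Step 3: the barrier gives a forbidden cycle.}
Let $g:=g_{\phi,u}$. For all $w$ in the domain of $g$,
\[ \Ek(z_n+w)=\kappa+\phi(g(w)),\qquad\text{and so}\qquad
   \Ek^{n+1}(z_n+w)=z_n+g(w). \]
Thus the cycle from Proposition \ref{prop:barrier}(b) gives a nonrepelling
periodic orbit of $\Ek$. This orbit is a succession of blocks of $n+1$ points,
each consisting of $z_n+w$ with $\im w>-2$, followed by the points
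$\Ek^j(\kappa+\phi(g(w)))$ for $0\leq j<n$. By Lemma \ref{lem:pullback}(a), the
imaginary parts in one block add up to at least
\[ Y_n/2-2-\sum_{j<n}(Y_j+\pi)\geq Y_n/2-Q\geq Y_n/4\geq(n+1)R/4. \]
So the barycenter has imaginary part at least $R/4>M$, contrary to the hypothesis
on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Choose $C$ so that $6R\leq C(1+M+|\kappa_0|)$ for all $M$ and $\kappa_0$. Let
$\kappa\in X$ with $|\kappa|\geq6R$. We show by induction that
\[ |z_n|\geq6Y_n\qquad\text{and}\qquad\re z_n\geq\tfrac56|z_n|. \]
Suppose that both inequalities hold for all smaller indices. The first is our
assumption if $n=0$. If $n\geq1$, it follows from Lemma \ref{lem:growth}(a),
which gives $|z_n|\geq\frac12e^{5Y_{n-1}}\geq6Y_n$. Proposition
\ref{prop:imaginary} now shows that $|\re z_n|\geq\frac56|z_n|$, and $\re z_n$ is
positive by \eqref{eqn:notleft}. This completes the induction. Finally,
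$|z_n|\geq2^n|\kappa|$ by Lemma \ref{lem:growth}(a), so
$\re z_n\geq2^{n-1}|\kappa|$.
\end{proof}

This establishes Theorem \ref{thm:uniform}, and with it Theorems
\ref{thm:connected}--\ref{thm:bounded}.

\section{Further Results}\label{sec:further}

Since the constant in Theorem \ref{thm:uniform} is absolute, the bound on
non-hyperbolic components is uniform.

\begin{cor}[Size of Non-Hyperbolic Components]
There is an absolute constant $C$ such that $|\kappa|\leq C(1+|\kappa_0|)$
whenever $\kappa$ and $\kappa_0$ belong to the same non-hyperbolic stable
component.
\end{cor}
\begin{proof}
Take $C\geq4$ as in Theorem \ref{thm:uniform}. The proof of Theorem
\ref{thm:bounded} shows that the component contains no disk on which
$|\kappa|>C(1+|\kappa_0|)$.
\end{proof}

Non-hyperbolic components are conjectured not to exist at all. As pointed out at
the end of \cite{RS1}, boundedness reduces this conjecture to showing that any
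such component would have to be unbounded. Our method does not address that
question.

\end{document}
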